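# DNA Storage in the Short Molecule Regime with Noisy Sequencing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much information a pool of short DNA molecules can hold when its reads contain errors. For every strictly positive memoryless sequencing channel, with or without deletions, the noiseless law conjectured by Shomorony and Heckel remains valid once the logarithm of the alphabet size in its leading factor is replaced by a channel constant. This constant also gives a sharp threshold on the molecule length, beyond which the stored information drops by a polynomial factor. A strong converse holds. The constant is single-letter for substitution channels, binary-input channels, and symmetric channels with quality scores. For substitution channels below the threshold, we find the optimal code size to within a bounded number of bits per molecule type. We also obtain an exact law for fixed-length reads with insertions, deletions and doubly stochastic substitutions. Finally, an explicit code of almost linear complexity attains the optimal leading factor under substitutions and deletions.

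## I. Introduction

In the shuffling-sampling model of DNA storage [1], a message is written on $M$ unordered molecules, each a string of length $L=\beta\log M$ over an alphabet of size $q$. The reader draws $K=\xi M$ molecules at random and sequences them. If $\beta<1/\log q$, there are fewer possible strings than molecules, and the message is carried by the number of copies of each string. This is the *short molecule regime*.

For error-free sequencing, Shomorony and Heckel [1, Conjecture 4] predicted that the largest reliable codebook has log-cardinality asymptotic to
$$\frac{1-\beta\log q}{2}\,M^{\beta\log q}\log M. \tag{1}$$
Gerzon, Shomorony and Weinberger [2] proved the converse, and the direct part for $\beta>1/(2\log q)$. Tamir, Weinberger and Guillén i Fàbregas [3] proved the direct part in the whole regime. They closed by asking what happens when the molecules are read through a discrete memoryless channel (DMC), or with insertions and deletions.

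Three subsequent papers [4]–[6] give achievability bounds for certain DMCs. To our knowledge, the only available converse is the noiseless bound (1), and no noisy counterpart of (1) has been established. Insertions and deletions are listed as open in [4] as well. The difficulty is that sequencing errors mix the counts of all the strings, while the sampling variance depends on the codeword. An encoder might therefore gain by making some outputs rare, and hence quiet. We shall see that it does gain in this way when the substitutions are asymmetric.

Our first contribution is the noisy counterpart of (1). Suppose that each base is deleted with probability $\delta$ and is otherwise read through a strictly positive DMC $W$. We identify a penalty $\Lambda_\infty(W)$ such that, with
$$\kappa=\log q+\Lambda_\infty(W)+\log\frac1{1-\delta}, \tag{2}$$
the optimal log-cardinality for $\beta<1/\kappa$ is asymptotic to
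$$\frac{1-\beta\kappa}{2}\,M^{\beta\log q}\log M. \tag{3}$$
For $\beta>1/\kappa$, even the exponent $\beta\log q$ is unattainable. The penalty is defined through the determinant of a Fisher information matrix, and we evaluate it for the standard sequencing models. We then refine (3) for substitution channels and extend it to fixed-length reads with insertions.

Our second contribution is a deterministic scheme, *triangular precoding*, in which the encoder cancels the interference between molecule types in advance. Under substitutions and deletions it attains (3) with $M\operatorname{polylog}M$ operations.

Among related works, [7] treats noisy reads in the long molecule regime. The noisy permutation channel [8]–[10] is the analogue of our model with a fixed number of molecule types, and our converses follow [9] in covering the set of output distributions. With a fixed number of types, however, full-rank noise does not affect the leading term.

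Section II describes the model. Section III states the storage laws and compares them with earlier bounds, and Section IV presents triangular precoding. Sections V–IX contain the proofs, and Section X lists what remains open.

## II. Notation and Problem Formulation

### A. Notation

Logarithms are natural, $[a]^+=\max\{a,0\}$, and $\log^+a=[\log a]^+$. The uniform average of a function $f$ on a finite set is $\langle f\rangle$, and $\|f\|_\alpha=\langle f^\alpha\rangle^{1/\alpha}$ for $f\ge0$. We repeatedly use
$$[a-g]^+\le a^2/(4g),\qquad g>0. \tag{4}$$

A channel is a row-stochastic matrix without zero columns. Probability mass functions (PMFs) and other weights are row vectors, and $D_p$ is the diagonal matrix with diagonal $p$. Inequalities between vectors are entrywise, and $\preceq$ is the positive semidefinite order. For a matrix $B$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$, let
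$$\Phi(B)=\sum_j\log^+\sigma_j=\max_{k\ge0}\sum_{j\le k}\log\sigma_j .$$
Horn's inequality for products of singular values gives
$$\Phi(BB')\le\Phi(B)+\Phi(B'). \tag{5}$$
This and the other standard matrix inequalities used below can be found in [11].

### B. Problem Formulation

Let $|\mathcal A|=q\ge2$ and $n=q^L$. Fix $\beta\in(0,1/\log q)$ and $\xi>0$, and let $L\to\infty$ with $M=\lceil e^{L/\beta}\rceil$ and $K=\lceil\xi M\rceil$. Thus $n\sim M^{\beta\log q}$.

As in [3], a codeword is a nonempty multiset of at most $M$ strings from $\mathcal A^L$. Let $P$ be its empirical PMF. Given a *read channel* $V$ with input alphabet $\mathcal A^L$, the decoder observes $K$ independent samples from $PV$. We write $N^*(V,K,\varepsilon)$, or simply $N^*$, for the largest number of equiprobable messages that can be decoded with error probability at most $\varepsilon$.

Our main read channel, $V_\delta$, deletes each base independently with probability $\delta\in[0,1)$ and passes the survivors through a DMC $W:\mathcal A\to\mathcal Y$. In particular, $V_0=W^{\otimes L}$. We call $W$ *strictly positive* if all its entries are positive. Constants in $O(\cdot)$ may depend on all the fixed parameters, but not on $L$ or on the code.

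## III. The Storage Law under Noisy Sequencing

For a channel $V$ with $k$ inputs and a weight $p\ge0$ with $pV>0$, define
$$J_V(p)=VD_{pV}^{-1}V^{\mathsf T},\qquad \Lambda(V)=-\sup_{p>0}\frac1k\log\det\big(D_pJ_V(p)\big). \tag{6}$$
The determinant does not change when $p$ is rescaled. If $p$ is a PMF, then $J_V(p)$ is the Fisher information matrix of one read. The eigenvalues of $D_pJ_V(p)$ are then the squared canonical correlations between input and output, also called principal inertia components [12], including the trivial value $1$. Thus $e^{-\Lambda(V)}$ is the supremum of their geometric mean.

Since $J_V(p)_{xx}\le1/p(x)$, we have $\Lambda(V)\ge0$. It is finite exactly when $V$ has rank $k$. Product weights show that $\Lambda(V\otimes V')\le\Lambda(V)+\Lambda(V')$, so we may define
$$\Lambda_\infty(W)=\lim_{\ell\to\infty}\frac{\Lambda(W^{\otimes\ell})}{\ell}=\inf_{\ell\ge1}\frac{\Lambda(W^{\otimes\ell})}{\ell}.$$

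The following result is proved in Section V.

**Theorem 1.** *Consider the read channel $V_\delta$ with $W$ strictly positive, and let $\kappa$ be given by (2). For every $\varepsilon\in(0,1)$,*
$$\lim_{L\to\infty}\frac{\log N^*}{M^{\beta\log q}\log M}=\frac{[1-\beta\kappa]^+}{2}. \tag{7}$$
*If $\beta\kappa>1$, then there is $c>0$ such that $\log N^*=O(M^{\beta\log q-c})$.*

The limit does not depend on $\varepsilon$. Hence the strong converse holds, and a diagonal argument gives codes that attain (7) with vanishing error probability. Formula (7) also holds for the pure deletion channel, $W=I$, with $\kappa=\log\frac q{1-\delta}$ (Section V-D).

The deletion penalty is exactly that of discarding every read shorter than $L$. Such reads form all but a vanishing fraction of the data, yet no decoder can use them to improve (7).

For the usual sequencing models, the limit defining $\Lambda_\infty$ can be removed. By Sinkhorn's theorem [13], a strictly positive square $W$ has unique positive vectors $u$ and $v=uW$ such that
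$$S=D_uWD_v^{-1}\ \text{is doubly stochastic},\qquad\langle\log u\rangle=0. \tag{8}$$

**Theorem 2.** *Let $W$ be strictly positive and of rank $q$. Then $\Lambda_\infty(W)=\Lambda(W)$ in each of the following cases.*

*(a) Substitution channels. If $|\mathcal Y|=q$, then*
$$\Lambda(W)=-\frac2q\log|\det W|+\langle\log v\rangle. \tag{9}$$

*(b) Binary inputs. If $q=2$, then $\Lambda(W)=-\log\rho^*$, where $\rho^*$ is the supremum over input PMFs of the maximal correlation between input and output.*

*(c) Symmetric errors with quality scores. If $W(y,s|x)=\pi_s\big(\rho_s\mathbb 1[y=x]+(1-\rho_s)/q\big)$ for $y\in\mathcal A$, where $\pi$ is a PMF on a finite set of scores and $\rho_s\in[0,1)$, then*
$$\Lambda(W)=-\frac{q-1}q\log\sum_s\pi_s\rho_s^2 .$$

As an example, take $q=4$ and symmetric substitutions of total probability $p<3/4$. Then
$$\kappa=\log4-\tfrac32\log\big(1-\tfrac{4p}3\big)-\log(1-\delta).$$
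For $p=\delta=0.01$, the threshold lies at $\beta\log4\approx0.979$.

For substitution channels we can go beyond the leading term.

**Theorem 3.** *Let $W$ be strictly positive, square and invertible, let $\nu^2=\langle(\log u)^2\rangle$ with $u$ as in (8), and suppose that $\beta\kappa<1$. For $\delta=0$ and every $\varepsilon\in(0,1)$,*
$$\log N^*=\frac n2\left(\log K-\kappa L-\nu\sqrt{\frac{2L}\pi}+O(1)\right). \tag{10}$$
*For $\delta>0$, the same holds with $O(\log^2L)$ in place of $O(1)$.*

The $\sqrt L$ term is not a dispersion term, since it does not depend on $\varepsilon$. It is the price of tilting the pool towards $u^{\otimes L}$ without letting a small fraction of the strings take up all the molecules.

We next include insertions, for a sequencer that always outputs $L$ symbols. In the *fixed-length read channel*:

1. Each base is deleted with probability $\delta$, and independent uniform bases are appended to restore the length $L$.
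2. The sequencer runs for $L$ cycles. In each cycle, with probability $\iota\in[0,1)$ it emits a uniform base without advancing, and otherwise it emits the next base.
3. Each emitted base passes through $W$.

**Theorem 4.** *For the fixed-length read channel with $W$ strictly positive, doubly stochastic and invertible, (7) holds for every $\varepsilon\in(0,1)$ with $\kappa$ replaced by*
$$\kappa'=\log q-\frac2q\log|\det W|-2\log\big((1-\delta)(1-\iota)\big).$$

Comparing with Theorem 1 at $\iota=0$, we see that observing the read length halves the deletion penalty.

The two theorems also bound the variable-length model in which a geometric number of uniform bases, with parameter $\iota$, is inserted before each surviving base. For $W$ as in Theorem 4, that channel is a degraded version of $V_\delta$, and cutting or padding its reads yields the fixed-length channel. Its leading factor therefore lies between $\frac12[1-\beta\kappa']^+$ and $\frac12[1-\beta\kappa]^+$.

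### A. Comparison with [4]–[6]

Gerzon, Shomorony and Weinberger [4] achieve the noiseless log-cardinality plus $\frac12\log\det(VV^{\mathsf T})$ for $V=W^{\otimes L}$. They require $\beta>2/(3\log q)$ and a conditioning assumption that includes bounded column sums of $V$. For square $W$, this forces $W$ to be doubly stochastic. Theorems 1 and 2 show that, for strictly positive doubly stochastic $W$, their determinant penalty is optimal and the restriction on $\beta$ is unnecessary.

For every other strictly positive invertible $W$, the optimal penalty is strictly *smaller* than the determinant penalty. Indeed, (6) and (9) give $\langle\log v\rangle\le\langle\log(\mathbf 1W)\rangle$, which is negative by Jensen's inequality.

Su, Wang and Guruswami [6] give a low-complexity code for the quaternary symmetric channel. It loses $L$ bits per molecule type in addition to the determinant penalty, which lowers the leading factor. Triangular precoding removes this loss.

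Tamir, Weinberger and Guillén i Fàbregas [5] pose the problem of finding the optimal scaling function under DMC noise. Their achievability bound requires positive zero-undetected-error capacity, which strictly positive channels do not have. Theorem 1 identifies the scaling function for these channels whenever $\beta\kappa<1$.

The main step in our converse concerns the matrix $J_{W^{\otimes L}}(\mathbb 1_A)$ for an arbitrary large set $A$ of strings. This matrix has no product structure. Nevertheless, its logarithm depends only weakly on each coordinate, so its spectrum concentrates. A determinant bound then controls almost all of its eigenvalues.

## IV. Triangular Precoding

Let $W$ have rank $q$; positivity is not needed here. Fix $u>0$ on $\mathcal A$ with $\langle\log u\rangle=0$, and put
$$v=uW,\qquad\lambda=-\tfrac1q\log\det J_W(u),\qquad\kappa_u=\log q+\lambda-\log(1-\delta).$$
Assume that $\beta\kappa_u<1$, and let $G=\log K-\kappa_uL$ and $\Gamma=L^{2/3}$.

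Take a QR decomposition $D_v^{-1/2}W^{\mathsf T}=OR$, where $O$ has orthonormal columns and $R$ is upper triangular with positive diagonal. The filter $E=O^{\mathsf T}D_v^{-1/2}$ satisfies
$$EW^{\mathsf T}=R,\qquad\sum_yv(y)E(x,y)^2=1,\qquad\prod_xR(x,x)^2=e^{-q\lambda}. \tag{11}$$
The matrix $\mathbf R=R^{\otimes L}$ is upper triangular in the lexicographic order. Hence, after filtering, a string suffers interference only from larger strings. The encoder cancels this interference by the modulo method of Tomlinson [14] and of Harashima and Miyakawa [15]. As in [6], we use an outer Reed–Solomon code and reserve one string for normalization.

The code uses the strings $x_1>\dots>x_a$ that satisfy
$$u^{\otimes L}(x)\ge e^{-\Gamma}\qquad\text{and}\qquad\mathbf R(x,x)^2\ge e^{-L\lambda-\Gamma}. \tag{12}$$
Let $b=\lfloor M/n\rfloor$, let $Q$ be the largest power of two not exceeding $e^{G/2-2\Gamma}$, and let $g=\lceil\log n/\log Q\rceil$.

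*Encoding.* Encode the message by a Reed–Solomon code over $\mathbb F_{Q^g}$ of length $\lfloor(a-1)/g\rfloor$ and rate $1-O(1/L)$ that corrects a fraction $1/L$ of errors. Split and pad the result into symbols $z_1,\dots,z_{a-1}\in\{0,\dots,Q-1\}$. For $k=1,\dots,a-1$, choose the number $c_k$ of copies of $x_k$ as follows. There are $b$ consecutive integers $c_k$ for which $c_1+\dots+c_k\in[kb,(k+1)b)$. Take one for which
$$\mu_k=c_k+\sum_{j<k}\frac{\mathbf R(x_k,x_j)}{\mathbf R(x_k,x_k)}\,c_j$$
is within $1/2$ of $z_kb/Q$ modulo $b$. Finally, choose $c_a$ so that the total is $ab\le M$.

*Decoding.* Compute
$$\hat\mu_k=\frac{ab}{K(1-\delta)^L\,\mathbf R(x_k,x_k)}\sum_{\text{reads }y\text{ of length }L}E^{\otimes L}(x_k,y).$$
Round $\hat\mu_k$ modulo $b$ to the nearest multiple of $b/Q$, and apply the Reed–Solomon decoder.

**Theorem 5.** *On the read channel $V_\delta$, this code has log-cardinality $\frac n2\big(\log K-\kappa_uL-O(L^{2/3})\big)$ and maximal error probability $O(Le^{-2L^{2/3}})$. Encoding and decoding take $(K+|\mathcal Y|^L)\operatorname{poly}(L)$ arithmetic operations.*

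For a strictly positive substitution channel, the choice (8) gives $\kappa_u=\kappa$. The code then attains (3) with $M\operatorname{polylog}M$ operations. In the other cases of Theorem 2, a suitable $u$ brings $\kappa_u$ arbitrarily close to $\kappa$, at polynomial complexity.

## V. Proof of Theorem 1

### A. The direct part

**Lemma 1.** *If $V$ has rank $n$ and $p$ is a positive PMF on $\mathcal A^L$, then, uniformly in $V$ and $p$,*
$$\log N^*\ge\frac12\log\det\big(KD_pJ_V(p)D_p\big)-\frac n2\Big\langle\log^+\frac1{Mp}\Big\rangle-O(n).$$

*Proof.* We may assume that $M\ge4n$. Consider the integer count vectors $c$ with $\lfloor Mp/2\rfloor\le c\le\lfloor Mp\rfloor$. There are at least $\prod_x(Mp(x)/2)$ of them, and their totals lie in $[M/4,M]$. Keep those with the most common total, which loses at most a factor $M$. Their PMFs satisfy $P\le4p$.

Write $J=J_V(p)$ and $\|z\|_J^2=zJz^{\mathsf T}$, and let $V_y$ be column $y$ of $V$. Let $\hat P$ be the average of $V_y^{\mathsf T}J^{-1}/(pV)(y)$ over the reads. Then $\mathbb E\hat P=P$, and
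$$\mathbb E\|\hat P-P\|_J^2\le\frac1K\sum_y(PV)(y)\frac{V_y^{\mathsf T}J^{-1}V_y}{(pV)(y)^2}\le\frac{4n}K .$$
By Markov's inequality, nearest-neighbor decoding has error probability at most $\varepsilon$ if the count vectors are more than $r=4M\sqrt{n/(K\varepsilon)}$ apart in $\|\cdot\|_J$.

We select such vectors greedily. Let $h_x$ be the diagonal entries of the Cholesky factor of $J$. Then $\prod_xh_x^2=\det J$ and $h_x^2\le J_{xx}\le1/p(x)$. The sum of a shifted Gaussian function over $\mathbb Z$ is at most its maximum plus its integral. Summing over one coordinate at a time, in the triangular order, therefore gives
$$|\{z\in\mathbb Z^n:\|z\|_J\le r\}|\le e^n\sum_ze^{-n\|z\|_J^2/r^2}\le e^n\prod_x\Big(1+\frac{r_0}{h_x}\Big),$$
where $r_0=4M\sqrt{\pi/(K\varepsilon)}$. Now $1+r_0/h_x=(r_0/h_x)(1+h_x/r_0)$, and $h_x/r_0=O((Mp(x))^{-1/2})$. Dividing $M^{-1}\prod_x(Mp(x)/2)$ by this bound proves the lemma. ∎

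If $W$ has rank less than $q$, the direct part is trivial. Otherwise, fix $\ell$ and $u>0$ on $\mathcal A^\ell$ with $\langle\log u\rangle=0$, and put
$$\lambda=-\frac{\log\det J_{W^{\otimes\ell}}(u)}{\ell q^\ell}.$$
Let $Z(x)$ be the sum of $\log u$ over the $\lfloor L/\ell\rfloor$ complete blocks of $x$. Then $\langle Z\rangle=0$ and $\langle Z^2\rangle=O(L)$.

Let $p_0=\min\{1,e^Z\}/n$, and let $p\ge p_0$ be its normalization to a PMF. By (4),
$$\Big\langle\log^+\frac1{Mp}\Big\rangle\le\big\langle[-Z-\log(M/n)]^+\big\rangle=O(1).$$
The matrix $D_pJ_V(p)D_p$ is homogeneous of degree one in $p$, so replacing $p$ by $p_0$ can only decrease its determinant. Keeping only the outputs of length $L$, and using $p_0\le e^Z/n$, we get
$$J_{V_\delta}(p_0)\succeq(1-\delta)^L\,n\,J_{W^{\otimes L}}(e^Z).$$
The last matrix is a tensor product, and $\frac1n\log\det J_{W^{\otimes L}}(e^Z)=-L\lambda+O(1)$. Also, $2\langle\min\{0,Z\}\rangle=-\langle|Z|\rangle$. Lemma 1 now gives
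$$\log N^*\ge\frac n2\Big(\log\frac Kn-L\lambda+L\log(1-\delta)-\langle|Z|\rangle-O(1)\Big). \tag{13}$$
Here $\langle|Z|\rangle=O(\sqrt L)$, and $\lambda$ can be taken arbitrarily close to $\Lambda_\infty(W)$. This proves the direct part, without using positivity of $W$.

### B. The converse without deletions

In this subsection the number of reads may be any $K\le e^{O(L)}$. Fix a code of size $N$ with error probability at most $\varepsilon$. Let $P_m$ be the PMF of message $m$, and let $\psi_m$ be its probability of correct decoding. Then
$$N(1-\varepsilon)^2\le\sum_m\psi_m^2. \tag{14}$$

**Lemma 2.** *Suppose that $|P_m-P_0|\le p$ and $P_mV\ge w>0$ for all $m$ in a set $\mathcal M$, where $P_0,p,w$ are fixed vectors. Then, for every $d>0$,*
$$\log\sum_{m\in\mathcal M}\psi_m^2\le8d+\Phi\Big(3\sqrt{Kn/d}\;D_pVD_w^{-1/2}\Big).$$

*Proof.* The points $\zeta_m=(P_m-P_0)VD_w^{-1/2}$ lie in an ellipsoid with semi-axes $a_j=\sqrt n\,\sigma_j(D_pVD_w^{-1/2})$. Put $r=\sqrt{d/K}$. Project the ellipsoid onto the axes with $a_j>r$, and choose a maximal $r$-separated subset of the projection. The balls of radius $r/2$ around its points are disjoint and lie in the projection dilated by $3/2$. Hence there are at most $\prod_{a_j>r}(3a_j/r)$ points.

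Assign each message to the point nearest to the projection of $\zeta_m$. Two messages $m,m'$ in the same cell satisfy
$$\chi^2(P_mV\|P_{m'}V)\le\|\zeta_m-\zeta_{m'}\|^2\le(2r)^2+(2r)^2.$$
By the Cauchy–Schwarz inequality,
$$\psi_m^2\le(1+8r^2)^K\,\mathbb P[\text{the decoder outputs }m\mid m'].$$
Fixing $m'$ and summing over $m$ in its cell gives at most $e^{8d}$. ∎

Below, $\eta(\theta)$ denotes a quantity that does not depend on $L$ and tends to zero as $\theta\downarrow0$. It may change from line to line.

**Lemma 3.** *Let $W$ be strictly positive and let $\theta>0$ be sufficiently small. For every $A\subseteq\mathcal A^L$ with $|A|\ge ne^{-\theta L}$, the matrix $J=J_{W^{\otimes L}}(\mathbb 1_A)$ has at most $ne^{-\theta L}$ eigenvalues larger than $e^{-L(\Lambda_\infty(W)-\eta(\theta))}$.*

*Proof.* If $W$ has rank less than $q$, then $J$ has rank at most $(q-1)^L$, and the claim follows. Assume that $W$ has rank $q$, so that $J\succ0$. Let $\omega$ be the smallest entry of $W$, and put
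$$w=\mathbb 1_AW^{\otimes L},\qquad H=\log J,\qquad\bar H=\tfrac1n\log\det J.$$

*Step 1: the spectrum of $H$ concentrates.* Fix a coordinate $i$. Replacing $y_i$ by a fixed symbol changes $w(y)$ by a factor in $[\omega,1/\omega]$. Thus $J$ lies between $\omega$ and $1/\omega$ times $WW^{\mathsf T}\otimes B_i$, where $B_i\succ0$ acts on the other coordinates. Since $WW^{\mathsf T}\succ0$, there is a constant $c=c(W)>0$ with
$$e^{-c}\,I\otimes B_i\preceq J\preceq e^c\,I\otimes B_i .$$
The logarithm is operator monotone, so $\|H-I\otimes\log B_i\|\le c$ in operator norm.

This makes $H$ a Lipschitz observable in the sense of De Palma, Marvian, Trevisan and Lloyd. We include a proof of their concentration inequality [16, Theorem 3], with a weaker constant.

Let $\mathcal E_i$ be the normalized partial trace over coordinate $i$, followed by tensoring with the identity on that coordinate. These maps commute and contract the operator norm. Put $H_i=\mathcal E_{i+1}\cdots\mathcal E_LH$ and $X_i=H_i-H_{i-1}$. Then $H_0=\bar HI$, $\|X_i\|\le2c$, and $\mathcal E_iX_i=0$. As $H_{i-1}$ acts trivially on coordinate $i$, we have $\operatorname{tr}(e^{sH_{i-1}}X_i)=0$. By convexity of the exponential,
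$$e^{sX_i}\preceq\cosh(2sc)\,I+\frac{\sinh(2sc)}{2c}X_i.$$
The Golden–Thompson inequality now gives
$$\operatorname{tr}e^{sH_i}\le\operatorname{tr}\big(e^{sH_{i-1}}e^{sX_i}\big)\le e^{2s^2c^2}\operatorname{tr}e^{sH_{i-1}} .$$
Hence $\operatorname{tr}e^{sH}\le ne^{s\bar H+2s^2c^2L}$. By the Chernoff bound, at most $ne^{-\theta L}$ eigenvalues of $H$ exceed $\bar H+cL\sqrt{8\theta}$.

*Step 2: a bound on $\bar H$.* The weight $\mathbb 1_A$ cannot be used in (6), since it has zeros. We smooth it, in the spirit of the blowing-up method [17]. With $\gamma=\sqrt\theta$ and $d_{\mathrm H}$ the Hamming distance, let
$$F(x)=\sum_{x'\in A}\gamma^{d_{\mathrm H}(x,x')}.$$
Then $F=\mathbb 1_AC^{\otimes L}$, where $C$ has diagonal entries $1$ and all other entries $\gamma$. Entrywise, $CW\le(1+q\gamma/\omega)W$. Therefore $FW^{\otimes L}\le e^{q\gamma L/\omega}w$, and
$$J\preceq e^{q\gamma L/\omega}J_{W^{\otimes L}}(F).$$

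McDiarmid's inequality gives $|A|/n\le\exp(-2\langle d_{\mathrm H}(\cdot,A)\rangle^2/L)$. It follows that $\langle d_{\mathrm H}(\cdot,A)\rangle\le\gamma L$, and so $\langle\log F\rangle\ge-L\gamma\log(1/\gamma)$. Applying (6) with $p=F$, we obtain
$$\bar H\le\frac{q\gamma L}\omega-\Lambda(W^{\otimes L})-\langle\log F\rangle\le-L\Lambda_\infty(W)+L\Big(\frac{q\gamma}\omega+\gamma\log\frac1\gamma\Big).$$
Together with Step 1, this proves the lemma. ∎

Let $d=\lceil ne^{-\theta L}\rceil$. Group the messages according to the number of molecules in the codeword, the set $A$ of its $d$ most frequent strings (with ties broken lexicographically), and the counts of these strings. There are $e^{O(dL)}$ groups.

Within a group, let $\tau\le1/d$ be the smallest frequency on $A$. If $\tau=0$, all the codewords in the group coincide, and $\sum\psi_m^2\le1$. Otherwise, apply Lemma 2 with $P_0$ the common restriction of the PMFs to $A$, with $p\equiv\tau$, and with $w=\tau\mathbb 1_AW^{\otimes L}$. The squared singular values in that lemma are the eigenvalues of
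$$\frac{9Kn\tau}d\,J\preceq\frac{9K}n\,e^{2\theta L}J .$$
The $d$ largest are at most $e^{O(L)}$, because $\operatorname{tr}J\le n\omega^{-L}$. Lemma 3 bounds the others. Summing over the groups and using (14), we get, for all large $L$,
$$\log N^*(V_0,K,\varepsilon)\le\frac n2\Big[\log\frac Kn-L\Lambda_\infty(W)+\eta(\theta)L\Big]^++O(Lne^{-\theta L}). \tag{15}$$

### C. The converse with deletions

For an integer $1\le h\le L$, let
$$\mathsf B_h(\delta)=\mathbb P[\operatorname{Bin}(L,\delta)\le h]\le(1-\delta)^{L-h}(eL/h)^h. \tag{16}$$

**Lemma 4.** *For any DMC $W$, with $K'=\lceil4K\mathsf B_h(\delta)/(1-\varepsilon)\rceil$,*
$$\log N^*(V_\delta,K,\varepsilon)\le\log N^*\Big(V_0,K',\frac{3+\varepsilon}4\Big)+O(Lnq^{-h}).$$

*Proof.* Take a code for $V_\delta$, and keep the messages with $\psi_m\ge(1-\varepsilon)/2$. They form at least a fraction $(1-\varepsilon)/2$ of the code.

Associate with each codeword the distribution of a sampled molecule after $h$ uniformly chosen positions are deleted. For a codeword of $T$ molecules, this distribution has $nq^{-h}$ entries, each a multiple of $1/\big(T\binom Lh\big)$. There are thus at most $M(2^LM+1)^{nq^{-h}}$ possibilities. Keep the messages that share the most common one, say $\tilde P$.

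A decoder for this subcode that holds $K'$ reads from $V_0$ can simulate $V_\delta$. For each of the $K$ required reads, it draws $j\sim\operatorname{Bin}(L,\delta)$ and proceeds as follows.

- If $j\le h$, it deletes $j$ random positions from a fresh read.
- If $j>h$, it samples from $\tilde P$, deletes $j-h$ further random positions, and applies $W$. This does not require the message.

By Markov's inequality, it runs out of reads with probability at most $(1-\varepsilon)/4$. The original decoder, applied to the simulated reads, therefore succeeds with probability at least $(1-\varepsilon)/4$. Some fixed value of the simulation randomness does at least as well on average over the subcode. ∎

Take $h=\lceil\theta L/\log q\rceil$, so that $\mathsf B_h(\delta)\le(1-\delta)^Le^{\eta(\theta)L}$. Combine Lemma 4 with (15), noting that the bracket in (15) vanishes when $K'=1$ and $\theta$ is small. This yields
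$$\log N^*(V_\delta,K,\varepsilon)\le\frac n2\big[\log K-\kappa L+\eta(\theta)L\big]^++O(Lne^{-\theta L}).$$
Letting $L\to\infty$ and then $\theta\downarrow0$ proves (7). If $\beta\kappa>1$, the bracket vanishes for a small fixed $\theta$, which gives the last assertion of Theorem 1. ∎

### D. The pure deletion channel

For $W=I$, the direct part (13) applies with $\lambda=0$. For the converse, first let $\delta=0$. Bound the probability of each histogram $(k_x)$ by its maximum over $P$. Stirling's bounds give
$$\sum_m\psi_m\le\sum_{(k_x)}\frac{K!}{K^K}\prod_x\frac{k_x^{k_x}}{k_x!}\le e^{n+1}\sqrt K\Big(\sum_{k\ge0}\frac{e^{-kn/K}}{\sqrt{k+1}}\Big)^n\le e^{n+1}\sqrt K\Big(1+\sqrt{\frac{\pi K}n}\Big)^n .$$
Thus $\log N^*\le\frac n2\log^+(K/n)+O(n)$. Lemma 4 then gives (7) for every $\delta$.

## VI. Proof of Theorem 2

We allow the weights in (6) to be matrices. Let $W_y$ be column $y$ of $W$. For positive definite $k\times k$ matrices $\mathbf P=(P_x)_{x\in\mathcal A}$, define
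$$J_W(\mathbf P)=\sum_yW_yW_y^{\mathsf T}\otimes\Big(\sum_xW(y|x)P_x\Big)^{-1}.$$
Consider the condition
$$\log\det J_W(\mathbf P)+\sum_x\log\det P_x\le-qk\lambda\qquad\text{for all }k\text{ and }\mathbf P. \tag{17}$$
Its left-hand side is invariant under a common congruence $P_x\mapsto CP_xC^{\mathsf T}$.

We use the least-squares identity behind the concavity of parallel sums [18]. For $A_i\succ0$,
$$z^{\mathsf T}\Big(\sum_iC_iA_i^{-1}C_i^{\mathsf T}\Big)^{-1}z=\min\Big\{\sum_if_i^{\mathsf T}A_if_i:\ \sum_iC_if_i=z\Big\}, \tag{18}$$
whenever the inverse exists. It shows that the inverse on the left is jointly concave in the $A_i$.

**Lemma 5.** *If (17) holds, then $\Lambda(W^{\otimes\ell})\ge\ell\lambda$ for all $\ell$.*

*Proof.* The case $\ell=1$ is (17) with $k=1$. It suffices to show that $\Lambda(W\otimes V)\ge\lambda+\Lambda(V)$ for every $V$ with $k$ inputs and rank $k$.

Write a positive weight on the product alphabet as $p=(p_x)_{x\in\mathcal A}$, and set $P_x=J_V(p_x)^{-1}$. By (18), the map $p'\mapsto J_V(p')^{-1}$ is concave. It is also homogeneous of degree one, and hence superadditive. Therefore
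$$J_{W\otimes V}(p)=\sum_yW_yW_y^{\mathsf T}\otimes J_V\Big(\sum_xW(y|x)p_x\Big)\preceq J_W(\mathbf P).$$
By (17),
$$\log\det\big(D_pJ_{W\otimes V}(p)\big)\le-qk\lambda+\sum_x\log\det\big(D_{p_x}J_V(p_x)\big)\le-qk\big(\lambda+\Lambda(V)\big).\qquad∎$$

It remains to verify (17) with $\lambda$ equal to the claimed value, and to check that it is tight for $k=1$.

*Case (a).* Here $\log\det J_W(\mathbf P)=2k\log|\det W|-\sum_y\log\det\sum_xW(y|x)P_x$. By (8) and the concavity of $\log\det$,
$$\log\det\sum_xW(y|x)P_x\ge k\log v(y)+\sum_xS(x,y)\big(\log\det P_x-k\log u(x)\big).$$
Summing over $y$ gives (17), with equality for $P_x=u(x)$. This case amounts to the known multiplicativity of Gurvits's capacity; see [19].

*Case (b).* Two positive definite matrices can be diagonalized by a common congruence. The left-hand side of (17) then splits into $k$ scalar instances, so (17) holds with $\lambda=\Lambda(W)$. The two eigenvalues of $D_pJ_W(p)$ are $1$ and the squared maximal correlation, which gives the formula.

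*Case (c).* By congruence, assume that $\frac1q\sum_xP_x=I$. Let
$$\phi(t)=\sum_s\frac{\pi_s\rho_s^2}{\rho_st+1-\rho_s}.$$
Write a vector in $(\mathbb R^k)^q$ as $z_x=P_xa+z'_x$, where $a=\frac1q\sum_xz_x$ and $\sum_xz'_x=0$. Then
$$\sum_xW(y,s|x)z_x=\pi_s\big[(\rho_sP_y+(1-\rho_s)I)a+\rho_sz'_y\big].$$
The cross terms cancel on summing over $y$. Hence the quadratic forms of $J_W(\mathbf P)$ and of $\bigoplus_xP_x^{-1}$ are, respectively,
$$q\|a\|^2+\sum_xz_x'^{\mathsf T}\phi(P_x)z'_x\qquad\text{and}\qquad q\|a\|^2+\sum_xz_x'^{\mathsf T}P_x^{-1}z'_x .$$
The left-hand side of (17) is the logarithm of the ratio of their determinants.

By the Schur complement formula, a form $\bigoplus_xA_x$ restricted to $\{\sum_xz'_x=0\}$ has determinant $\det\big(\frac1q\sum_xA_x^{-1}\big)\prod_x\det A_x$. The ratio is therefore
$$\det\Big(\frac1q\sum_x\phi(P_x)^{-1}\Big)\prod_x\det\big(P_x\phi(P_x)\big).$$
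By (18), $P\mapsto\phi(P)^{-1}$ is concave, so the first factor is at most $\phi(1)^{-k}$. The function $\log(t\phi(t))$ is concave, and the $qk$ eigenvalues of the $P_x$ have average $1$. So the product over $x$ is at most $\phi(1)^{qk}$. This proves (17) with $\lambda=-\frac{q-1}q\log\phi(1)$, with equality at $P_x=I$. ∎

## VII. Proof of Theorem 3

Let $u,v,S$ be as in (8), and let $Z(x)=\sum_i\log u(x_i)$. Under the uniform distribution, $Z$ is a sum of $L$ independent, identically distributed, bounded and centered variables. The mean central limit theorem [20] states that
$$|\langle f(Z)\rangle-\mathbb Ef(\mathsf N)|=O(1),\qquad\mathsf N\sim\mathcal N(0,L\nu^2), \tag{19}$$
uniformly over $1$-Lipschitz functions $f$. In particular, $\langle|Z|\rangle=\nu\sqrt{2L/\pi}+O(1)$. The direct part follows from (13) with $\ell=1$.

For the converse, first let $\delta=0$ and put $G=\log K-\kappa L$. We use only that $G$ is positive and of order $L$.

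### A. A lower bound on the output distribution

As in [21], reverse hypercontractivity takes the place of blowing up. Let $T_\gamma$ be the channel that replaces its input by a uniform symbol with probability $\gamma$. Mossel, Oleszkiewicz and Sen [22, Corollary 1.11] proved that, for $f\ge0$ and $\alpha'<\alpha<1$,
$$\|fT_\gamma^{\otimes L}\|_{\alpha'}\ge\|f\|_\alpha\qquad\text{whenever}\qquad1-\gamma\le\frac{1-\alpha}{1-\alpha'} .$$

Let $\gamma=q\min_{x,y}S(x,y)\in(0,1)$ and $\alpha=\gamma/2$. Then $S=S'T_\gamma$ with $S'$ doubly stochastic. By Jensen's inequality, a doubly stochastic matrix cannot decrease $\|\cdot\|_\alpha$. Taking $\alpha'=-\alpha$, we conclude that
$$\|FS^{\otimes L}\|_{-\alpha}\ge\|F\|_\alpha\qquad\text{for every nonzero }F\ge0. \tag{20}$$

### B. Grouping the codewords

For a codeword $P$, put $F=nPe^{-Z}$ and $t=\lfloor\log\|F\|_\alpha\rfloor$. Then $|t|=O(L)$ and
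$$nPW^{\otimes L}=FS^{\otimes L}D_v^{\otimes L}.$$
Let $i(x)$ and $j(y)$ be the least nonnegative integers such that
$$nP(x)\le e^{i(x)}\min\{1,e^{Z(x)+t}\},\qquad(FS^{\otimes L})(y)\ge e^{t-j(y)}.$$
Using $\log^+a\le a^\alpha/\alpha$, the definition of $t$, and (20), we find that
$$\langle i\rangle\le1+\langle nP\rangle+\frac{\langle(Fe^{-t})^\alpha\rangle}\alpha\le2+\frac{e^\alpha}\alpha,\qquad\langle j\rangle\le1+\frac{e^{\alpha t}\langle(FS^{\otimes L})^{-\alpha}\rangle}\alpha\le1+\frac1\alpha .$$
Consequently, the triple $(t,i,j)$ takes only $e^{O(n)}$ values. Group the messages according to this triple.

### C. Bounding each group

Apply Lemma 2 with $d=n$, $P_0=0$, and
$$p=\frac{e^{i+\min\{0,Z+t\}}}n,\qquad w=\frac{v^{\otimes L}e^{t-j}}n .$$
Let $B=D_u^{1/2}WD_v^{-1/2}$. Since $\min\{0,Z+t\}-t/2=Z/2-|Z+t|/2$, we have
$$\sqrt K\,D_pW^{\otimes L}D_w^{-1/2}=D_{e^i}\cdot D_{e^{G/4-|Z+t|/2}}\cdot\big(e^{G/4+L\Lambda(W)/2}B^{\otimes L}\big)\cdot D_{e^{j/2}} . \tag{21}$$
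By (5), it suffices to bound $\Phi$ on each factor. The first and last factors, and the constant $3$ in Lemma 2, contribute $O(n)$.

The second factor contributes
$$\frac n2\Big(\frac G2-\Big\langle\min\Big\{|Z+t|,\frac G2\Big\}\Big\rangle\Big).$$
By (19), we may replace $Z$ by $\mathsf N$ at a cost of $O(n)$. For each $r$, the probability $\mathbb P[|\mathsf N+t|>r]$ is smallest at $t=0$. Also, (4) gives $\mathbb E[|\mathsf N|-G/2]^+=O(1)$. The contribution is thus at most
$$\frac{nG}4-\frac n2\,\nu\sqrt{\frac{2L}\pi}+O(n).$$

For the third factor, (9) gives $\frac1q\log|\det B|=-\Lambda(W)/2$. The logarithm of a uniformly chosen singular value of this factor is therefore $G/4+X$, where $X$ is centered and has variance $O(L)$. By (4), the contribution is $nG/4+n\,\mathbb E[-X-G/4]^+=nG/4+O(n)$.

Adding the contributions, summing over the groups, and using (14) proves (10) for $\delta=0$.

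For $\delta>0$, use Lemma 4 with $h=\lceil\log_qL\rceil$. Its additive term is $O(n)$, and $\log K'=\log K+L\log(1-\delta)+O(\log^2L)$. The bound just proved, applied with $K'$ reads, completes the proof. ∎

## VIII. Proof of Theorem 4

The insertion stage has the transition matrix
$$R_\iota(x,y)=\sum_{\mathcal I\subseteq\{1,\dots,L\}}\iota^{|\mathcal I|}(1-\iota)^{L-|\mathcal I|}\cdot q^{-|\mathcal I|}\,\mathbb 1\big[y_{\mathcal I^c}=(x_1,\dots,x_{L-|\mathcal I|})\big]. \tag{22}$$
This is a mixture of doubly stochastic matrices. Exchanging $x$ and $y$ shows that the deletion stage has matrix $R_\delta^{\mathsf T}$. The read channel is thus $V=R_\delta^{\mathsf T}R_\iota W^{\otimes L}$, which is doubly stochastic. Put $G=\log K-\kappa'L$.

*Direct part.* Let $\mathcal F_k$ be the space of functions of the first $k$ symbols, with $\mathcal F_{-1}=\{0\}$. If an insertion occurs in the first $k$ cycles, the first $k$ outputs depend on at most $k-1$ inputs. Hence
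$$R_\iota f-(1-\iota)^kf\in\mathcal F_{k-1}\qquad\text{for }f\in\mathcal F_k .$$
All the eigenvalues of $R_\iota$ are therefore of the form $(1-\iota)^k$ with $k\le L$. It follows that $\det R_\iota\ge(1-\iota)^{nL}$, and likewise for $R_\delta$.

For uniform $p$, we have $D_pJ_V(p)D_p=VV^{\mathsf T}/n$. Lemma 1 gives $\log N^*\ge\frac n2(G-O(1))$.

*Converse.* Let $h=\lceil\log_qL\rceil$. The terms of (22) with $|\mathcal I|>h$ depend only on the first $L-h$ input symbols, so their sum has rank at most $n/L$. The remaining terms have total operator norm at most $\mathsf B_h(\iota)$. Thus at most $n/L$ singular values of $R_\iota$ exceed $\mathsf B_h(\iota)$, and none exceeds $1$. By (16),
$$\Phi\big((1-\iota)^{-L}R_\iota\big)=O(n\log^2L),$$
and likewise for $R_\delta^{\mathsf T}$.

Now repeat Sections VII-B and VII-C with $u=v=\mathbf 1$, $Z=0$, and $V$ in place of $S^{\otimes L}$ and $W^{\otimes L}$. Inequality (20) still holds, because $R_\delta^{\mathsf T}R_\iota$ is doubly stochastic. The matrix (21) becomes
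$$e^{-|t|/2}D_{e^i}\cdot\frac{R_\delta^{\mathsf T}}{(1-\delta)^L}\cdot\frac{R_\iota}{(1-\iota)^L}\cdot\big(e^{G/2}|\det W|^{-L/q}W^{\otimes L}\big)\cdot D_{e^{j/2}} .$$
The log-singular values of the factor in parentheses have mean $G/2$ and variance $O(L)$. By (5), Lemma 2 and (14),
$$\log N^*\le\frac n2[G]^++O(n\sqrt L).\qquad∎$$

## IX. Proof of Theorem 5

*Size.* For uniform $x$, both $\log u^{\otimes L}(x)$ and $\log\mathbf R(x,x)^2+L\lambda$ are centered sums of bounded independent variables. By Hoeffding's inequality, (12) fails for a fraction $e^{-\Omega(L^{1/3})}$ of the strings. Also, $g=O(1)$. The log-cardinality is therefore
$$(1-O(1/L))\,n\log Q=\frac n2\big(G-O(\Gamma)\big).$$

*Error probability.* The partial-sum rule gives $0<c_k<2b$ for every $k$. By (12), each codeword then satisfies $P\le(2e^\Gamma/a)\,u^{\otimes L}$, and hence $PW^{\otimes L}\le(2e^\Gamma/a)\,v^{\otimes L}$.

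By (11) and triangularity, $\mathbb E\hat\mu_k=\mu_k$. By (11) and (12),
$$\operatorname{Var}\hat\mu_k\le\frac{a^2b^2}{K(1-\delta)^L\,\mathbf R(x_k,x_k)^2}\cdot\frac{2e^\Gamma}a\le2b^2e^{2\Gamma-G}.$$
Since $Q\le\sqrt{K/n}$, we have $b\ge2Q$ for large $L$. The symbol $z_k$ is then recovered whenever $|\hat\mu_k-\mu_k|<b/(4Q)$. By Chebyshev's inequality, this fails with probability at most
$$32Q^2e^{2\Gamma-G}\le32e^{-2\Gamma}.$$
By Markov's inequality, more than a fraction $1/L$ of the Reed–Solomon symbols are wrong with probability at most $32gLe^{-2\Gamma}$.

*Complexity.* The decoder forms the histogram of the full-length reads and applies $E^{\otimes L}$ one coordinate at a time. This takes $O(KL+L|\mathcal Y|^L)$ operations.

The encoder splits the count vector into $q$ blocks according to the first symbol, and handles them recursively in decreasing order. When a block is complete, it applies $R^{\otimes(L-1)}$ to that block and adds the appropriate multiples of the result to the interference of the remaining blocks. Each of the $L$ levels of the recursion costs $O(nL)$ operations.

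The Reed–Solomon code is encoded and decoded with $n\operatorname{polylog}n$ operations by standard fast polynomial arithmetic. ∎

## X. Summary and Future Work

We have extended the short-molecule storage law to strictly positive memoryless sequencing channels with deletions, and to fixed-length reads with insertions. The law comes with a strong converse and a sharp threshold on the molecule length. For substitution channels we also found the second-order term and an optimal code of almost linear complexity.

Four questions are not settled here.

1. Apart from the pure deletion channel, our converses assume that $W$ has no zero entries. The direct parts do not need this.
2. We do not know whether $\Lambda_\infty(W)=\Lambda(W)$ for every DMC. Condition (17) with $\lambda=\Lambda(W)$ is sufficient.
3. For variable-length reads with insertions, we have only the bounds stated after Theorem 4.
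4. For $\beta\kappa>1$, Theorem 1 shows that the polynomial order of $\log N^*$ drops, but does not identify the new order.
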